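# Exact strong-coupling expansion for the Hubbard model in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground-state energy of the half-filled Hubbard model on the $D$-dimensional hypercubic lattice has an asymptotic expansion to all orders, jointly in $t^*/U$ and $1/D$, where $t^*=t\sqrt{2D}$. No mean-field approximation is made. The remainder bounds are uniform in the volume and require no relation between $U$ and $D$. The first six coefficients are computed and compared with the Hartree-Fock and slave-boson series. In infinite dimension the slave-boson energy is exact through third order and too high by $t^{*6}/U^5$ at fifth order. Its $1/D$ correction at third order has the wrong sign.

## 1 Introduction

At strong coupling the half-filled Hubbard model reduces to a quantum spin model [1,2]. This does not by itself give a series for the energy, because the ground state of the spin model is unknown. A second small parameter is needed, and a natural one is $1/D$, with $t^*=t\sqrt{2D}$ held fixed [3].

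Denteneer [4] obtained a simultaneous expansion in $t^*/U$ and $1/D$, through fifth order in the hopping. He used the slave-boson mean-field (SBMF) approximation [5] and, for comparison, the Hartree-Fock approximation (HFA). Other series are formal. Takahashi [1] evaluated the fourth-order spin Hamiltonian with spin waves. Carlson et al. [6] rearranged perturbation theory about the Néel state in powers of $1/D$ for the Heisenberg model. High orders in $t/U$ are known for the paramagnetic insulator on the infinitely connected Bethe lattice [7].

Rigorous strong-coupling results concern fixed $D$. They include effective Hamiltonians [8], Miyao's comparison with the Heisenberg model up to $O(U^{-3})$ [9], and Néel order above a dimension-dependent coupling [10]. Miyao also combines a canonical transformation with Lee-Yang theory in small fields. For the Bose-Hubbard model, the leading term at large coordination number has been established [11].

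Here we derive the double expansion for the true ground state, to all orders and with error bounds. There are two obstacles. The bandwidth grows like $\sqrt D\,t^*$ and may greatly exceed $U$, so the usual bounds on the canonical transformation fail. The spin model is also gapless, so convergent perturbation theory for gapped systems does not apply.

Section 2 states the result. Sections 3 and 4 remove the two obstacles in turn. Section 5 computes coefficients and compares them with earlier series. The Appendix proves a norm bound.

## 2 Model and main result

On the torus $(\mathbb Z/L\mathbb Z)^D$, with $L$ even, $N=L^D$ and $z=2D$, let

$$H_h=T+UN_c-h\mathcal M,\qquad T=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.}).\tag{1}$$

Here $\mathcal M=\sum_x(-1)^x\sigma^3_x$ is the staggered magnetization, and $N_c=\frac12\sum_xQ_x$, where $Q_x$ projects on the empty and doubly occupied states of $x$. At half filling $N_c$ counts the doubly occupied sites.

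Let $e_h$ be the ground-state energy per site at half filling, and $e=e_0$. We set $t^*=1$ and write

$$u=1/U,\qquad \varepsilon=\max(u,D^{-1/2}).$$

**Theorem.** *There are rational numbers $a_{jk}$ with the following property. For every even $s\ge2$ there are $C_s$, $\varepsilon_s>0$ and $L_s$ such that, whenever $\varepsilon\le\varepsilon_s$ and $L\ge L_s$,*

$$\Big|\,Ue-\sum_{2j+2k<s}a_{jk}\,u^{2j}D^{-k}\Big|\le C_s\varepsilon^s.\tag{2}$$

*Each $a_{jk}$ is given by finitely many orders of Rayleigh-Schrödinger theory about the Néel state for the effective spin Hamiltonian. In particular,*

$$e=-\Big(1+\frac1{4D}+\frac1{8D^2}\Big)\frac1U+\Big(1+\frac3D\Big)\frac1{U^3}-\frac4{U^5}+O\Big(\frac{\varepsilon^6}U\Big).\tag{3}$$

We use one nonperturbative input, the gap theorem of Rayudu, Misawa, Zhao and Takahashi [12, Theorem 3 and Section 1.2]. For the repulsive model (1) on a finite bipartite graph and $h>0$, the ground state $\psi$ in Fock space is unique and has a gap of at least $h/8$. Writing $\langle\cdot\rangle$ for expectations in $\psi$, we therefore have, for every operator $A$,

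$$\langle A^\dagger[H_h,A]\rangle\ge\tfrac h8\big(\langle A^\dagger A\rangle-|\langle A\rangle|^2\big).\tag{4}$$

By uniqueness, $\langle\cdot\rangle$ is invariant under permutations of the lattice axes, spin rotations about the field, and translations. Odd translations are always understood to include a spin flip. It is also invariant under $c_{x\sigma}\mapsto(-1)^xc^\dagger_{x,-\sigma}$, so $\psi$ is half filled.

Fix $s$ and put

$$\eta=\varepsilon^s,\qquad h=\eta u,\qquad R=9s,\qquad p=9s+2.$$

Since $|e_h-e|\le h$, it suffices to prove (2) for $e_h$.

Constants in $\lesssim$ and $O(\cdot)$ may depend on $s$ and on the shapes of the local operators involved, but not on $U$, $D$ or $L$. Up to symmetry, only finitely many shapes occur for given $s$. We take $D$ and $L$ large enough to accommodate them all. For a state $\chi$ we write $\|A\|_\chi^2=\chi(A^\dagger A)$.

## 3 Large-$U$ expansion, uniformly in the dimension

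Say that $A$ has *grade* $g$ if $[N_c,A]=gA$, and split $T=T_{-1}+T_0+T_1$ by grade. The canonical transformation [2] of $uH_h=N_c+uT-u^2\eta\mathcal M$ gives

$$S=\sum_{j=1}^{2p}u^jS_j=-S^\dagger,\qquad Z=N_c+\sum_{j=1}^{2p}u^jZ_j,\qquad [Z,N_c]=0,$$

such that $e^{-S}uH_he^S$ and $Z$ agree through order $u^{2p}$ at fixed $\eta$. Each $S_j$ is chosen to cancel the terms of nonzero grade at order $j$. Thus $S_j$ and $Z_j$ are rational combinations of nested commutators of the $T_g$ and $\eta\mathcal M$. The first terms are $Z_1=T_0$ and $Z_2=[T_1,T_{-1}]-\eta\mathcal M$.

To bound these commutators, single out $r$ fixed axes. A *diagram* with $q$ further, free, axes consists of a finite multiset $\Gamma$ of bonds of $\mathbb Z^{r+q}$ and a product $m$ of single-site matrix units in the occupation basis. We require that:

1. every site of $m$ or $\Gamma$ is connected through $\Gamma$ to the *base* $\mathbb Z^r\times\{0\}$;
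2. at each site outside the base, the fermion parity of $m$ equals the parity of the number of bonds there;
3. each free axis is the direction of at least one bond.

A free axis is *light* if exactly one bond has its direction, and *heavy* otherwise. With $q_1$ light and $q_2$ heavy axes, the diagram stands for the operator

$$D^{-q_1/2-q_2}\sum_\iota\iota(m).\tag{5}$$

Here $\iota$ runs over injections of the free axes into $\{r+1,\dots,D\}$. Each free axis may also be confined to a prescribed range.

The bond of a light axis $j$ is the only connection between the base and the set $F_j$ of sites of $\Gamma$ with $x_j\ne0$. Hence any two sets $F_j$ are nested or disjoint. The numbers of bonds at the sites of $F_j$ have an odd sum, so $m$ is fermion-odd on $F_j$.

**Lemma 1.** *Every diagram has norm $O(1)$, uniformly in the prescribed ranges. Products of diagrams, and their commutators with $T_g$, $N_c$ and $\mathcal M$, are finite combinations of diagrams with bounded coefficients.*

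The proof is in the Appendix.

Let $\tilde A$ be the Taylor polynomial of degree $2p$ in $u$ of $e^SAe^{-S}$. Since $e^S$ is unitary, Taylor's formula and Lemma 1 give $\|e^SAe^{-S}-\tilde A\|\lesssim u^{2p}$ for any diagram $A$. Also, $[uH_h,\tilde A]$ is a polynomial in $u$ with bounded coefficients, and it agrees through order $2p$ with $e^S[Z,A]e^{-S}$. The state $\varphi(A)=\langle e^SAe^{-S}\rangle$ therefore satisfies, for diagrams $A$ and $B$,

$$\varphi(BA)=\langle\tilde B\tilde A\rangle+O(u^{2p}),\qquad \varphi(B[Z,A])=u\langle\tilde B[H_h,\tilde A]\rangle+O(u^{2p}).\tag{6}$$

Each of $T_g$, $N_c$ and $\mathcal M$ is a sum of $N$ translates of a combination of diagrams. The same argument thus gives

$$\|e^{-S}uH_he^S-Z\|\lesssim Nu^{2p}.\tag{7}$$

Let $\Pi$ denote compression to the singly occupied subspace. For a single-site spin operator $a$, let $E(a)$ act as $a$ on the singly occupied states and as $\frac12\operatorname{tr}a$ on the other two. The product of these maps over sites, also called $E$, is unital and completely positive. So $\omega=\varphi\circ E$ is a state of the spin system. It inherits the permutation, rotation and translation symmetries.

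**Lemma 2.** *For every diagram, $\varphi(A)=\omega(\Pi A)+O(u^p)$.*

*Proof.* First let $A$ have grade $g<0$, so that $|g|\ge\frac12$. By (4) and (6),

$$|g|\,\|A\|_\varphi^2\le\|A\|_\varphi\,\|[Z-N_c,A]\|_\varphi+O(u^{2p}).$$

The commutator is $u$ times a bounded combination of diagrams of the same grade. Iterating $p$ times gives

$$\|A\|_\varphi\lesssim u^p\qquad(g<0).\tag{8}$$

Applied to single-site matrix units, this yields $\|Q_x\|_\varphi\lesssim u^p$. The lemma follows for each single product $\iota(m)$. It then follows for diagrams without light axes, since their total weight in (5) is at most one.

Now suppose $A$ has a light axis. Then $m$ is odd at some site, so $\Pi A=0$. By symmetry, $\varphi(\iota(m))$ has a value $\mu$ independent of $\iota$, and $|\varphi(A)|\le D^{q_1/2}|\mu|$.

Regard the heavy axes as fixed, and choose a maximal set $F$ among the $F_j$. The part of $m$ on $F$, with the bonds touching $F$, defines a diagram $A_F$. The rest defines a diagram $A'$, and the two have no free axis in common. Confine the light axes to disjoint ranges of size proportional to $D$. Then

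$$|\varphi(A'A_F)|\gtrsim D^{q_1/2}|\mu|.$$

The two factors have disjoint supports, so they commute up to sign. Since $A_F$ is odd, its grade is half an odd integer. Thus (8) applies to $A_F$ or to $A_F^\dagger$, and $\varphi(A'A_F)=O(u^p)$. ∎

Let $b_x=\sigma_x^+$ on even sites and $b_x=\sigma_x^-$ on odd sites, and put $n_x=b_x^\dagger b_x$. The $b_x$ annihilate the Néel state $|0\rangle$. A *monomial* is a product of operators $b_x$, $b_x^\dagger$, $n_x$ on distinct sites. Its *charge* is the amount by which it changes the total spin along the field. Only neutral monomials have nonzero expectation in $\omega$.

The second-order exchange term is $u^2z^{-1}\sum_{\langle xy\rangle}(\sigma_x\cdot\sigma_y-1)$. Consequently

$$\Pi Z=u^2(2K-N),\qquad K=\sum_xn_x+V+V',\qquad V=\frac1z\sum_{\langle xy\rangle}(b_xb_y+b_x^\dagger b_y^\dagger-2n_xn_y).\tag{9}$$

To describe $V'$, note that a term survives compression only if its connected hopping graph has even degree at every site. Such a graph is a closed walk. If it has $2i$ bonds, it uses at most $i$ axes and $\max(2i,1)$ sites. Hence $V'$ is a finite rational combination of sums

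$$u^{2i+2l-2}\eta^l\,z^{-i}\sum_{x,\iota}\Phi_{x,\iota},\qquad i+l\ge2\ \text{ or }\ (i,l)=(0,1).\tag{10}$$

Here $\Phi_{x,\iota}$ is a neutral monomial, translated by $x$, whose at most $i$ axes are placed by the injection $\iota$.

Give $u^a\eta^lD^{-k}$ the *degree* $a+l+2k$, so that a coefficient of degree $d$ is at most $\varepsilon^d$. The prefactor $u^{2i+2l-2}\eta^l$ in (10) has degree $d\ge\max(i,1)$. Each term of (10) therefore occupies at most $2d$ sites and extends along at most $d$ axes. The terms containing a given site have total weight $O(\varepsilon^d)$.

From (7) and Lemma 2,

$$Ue_h=2\omega(K)/N-1+O(\varepsilon^{9s}).\tag{11}$$

Put $\delta=[K,\cdot\,]$ and $\operatorname{Var}A=\|A\|_\omega^2-|\omega(A)|^2$. Since $Z$ and the range of $E$ commute with $N_c$, we have $\Pi(E(B)[Z,E(A)])=2u^2B\,\delta A$. Equations (4), (6) and Lemma 2 then give

$$\operatorname{Re}\omega(A^\dagger\delta A)\ge\tfrac\eta{16}\operatorname{Var}A-O(\varepsilon^{9s}).\tag{12}$$

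This holds for any combination $A$, of bounded total weight, of monomials obtained from a fixed finite list by permuting axes. Indeed, (6) and Lemma 2 apply to each pair of such monomials, and the pairs fall into finitely many symmetry classes.

## 4 Large-$D$ expansion to all orders

We first show that complicated monomials have negligible expectation. We then derive a recursion that expresses each expectation through more complicated ones.

Let $P$ be the transition matrix of simple random walk, so that $(Pn)_x$ is the average of $n$ over the neighbors of $x$.

**Lemma 3.** *Let $A$, as in (12), be the mean of a random monomial whose support contains any given site with probability at most $\theta$. Then $\operatorname{Var}A\lesssim\theta\varepsilon^{-s}+\varepsilon^{8s}$. In particular, for fixed $j\ge R$,*

$$\operatorname{Var}(P^jn)_x+\operatorname{Var}(P^jb)_x\lesssim\varepsilon^{8s}.\tag{13}$$

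*Proof.* Adding (12) for $A$ and $A^\dagger$ gives $\eta\operatorname{Var}A\lesssim\|[A^\dagger,\delta A]\|+\varepsilon^{9s}$. The operator $\delta A$ is a combination, of bounded total weight, of monomials with boundedly many sites. Each meets the random monomial with probability $O(\theta)$, so the commutator is $O(\theta)$.

In a walk with given endpoints, an axis on which the endpoints agree is used at least twice or not at all. Hence $P^j(x,y)\lesssim D^{-j/2}\le\varepsilon^{9s}$, which gives (13). ∎

**Lemma 4.** *For each fixed finite set $Y$,*

$$f(Y):=\omega\Big(\prod_{y\in Y}n_y\Big)\lesssim\varepsilon^{|Y|/3}+\varepsilon^{4s}.$$

*Proof.* We begin with $\rho=\omega(n_0)$. Fourier transformation and Hölder's inequality give

$$\operatorname{Var}(Pn)_0\le\big[\operatorname{Var}(P^Rn)_0\big]^{1/R}\lesssim\varepsilon^{8/9},$$

and likewise for $b$. Since $\omega(b_0)=0$, it follows that $\omega(K)/N=\rho-\rho^2+O(\varepsilon^{4/9})$.

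The trial state $e^S|0\rangle$, with (7) and (11), gives $\omega(K)/N\le O(\varepsilon)$. Comparing $\psi$ with its spin flip gives $0\le\langle\mathcal M\rangle/N=1-2\rho+O(u)$. Therefore $\rho\lesssim\varepsilon^{4/9}$.

Now use induction on $k=|Y|$. With $A=b_Y=\prod_{y\in Y}b_y$, inequality (12) gives

$$f(Y)\lesssim\|[V+V',b_Y]\|_\omega^2+\varepsilon^{9s}.$$

Consider the terms of $V'$ and the bonds of $V$ inside $Y$. Those meeting $Y$ in $i\ge1$ sites have total weight $O(\varepsilon^{i/2})$ and leave $k-i$ annihilators untouched. By induction they contribute $O(\varepsilon^{k/3}+\varepsilon^{4s})$.

The remaining bonds join some $y\in Y$ to a neighbor $y'\notin Y$. For each $y$ they give

$$2z^{-1}\sum_{y'}n_{y'}b_Y+B^\dagger(2n_y-1)b_{Y\setminus y},\qquad B=z^{-1}\sum_{y'}b_{y'}.$$

Since $BB^\dagger\le B^\dagger B+z^{-1}\le z^{-1}\sum_{y'}n_{y'}+z^{-1}$, we obtain

$$f(Y)\lesssim\sum_{y\in Y}\frac1z\sum_{y'}f\big((Y\setminus y)\cup y'\big)+\varepsilon^{k/3}+\varepsilon^{4s}.$$

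Iterate this $kR$ times. For each choice of the order in which the points move, some point makes $j\ge R$ steps. All terms are nonnegative, so we may drop the exclusion between this point and the others. What remains is bounded by an average of terms $\omega\big((P^jn)_y\prod_{x\in Y'}n_x\big)$ with $|Y'|=k-1$. By (13), each is at most $\rho f(Y')+O(\varepsilon^{4s})$. This closes the induction. ∎

Let $(B,A)$ be a pair of monomials with total charge zero, and let $B_x,A_x$ be their factors at $x$. Call axis $j$ *polarized* if the pair has nonzero charge in some hyperplane $x_j=\text{const}$. Define

$$w(B,A)=\#\{\text{polarized axes}\}+\#\{x:\langle0|B_xA_x|0\rangle=0\},\qquad w(m)=w(1,m).$$

For a single monomial, the second term is the size of its support. Every monomial $m$ in the expansion of $BA$ has $w(m)\ge w(B,A)$.

**Lemma 5.** *If $m$ is neutral and $w(m)\ge w_0:=24s+2^{24s}R$, then $|\omega(m)|\lesssim\varepsilon^{2s}$.*

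*Proof.* Suppose $m$ has at least $24s$ sites. Then $m$ or $m^\dagger$ has a right factor $b_Y$ with $|Y|=12s$. So $|\omega(m)|\le f(Y)^{1/2}$, and Lemma 4 applies.

Otherwise there are at least $2^{24s}R$ polarized axes. For each, record the subset of the support lying in one charged hyperplane. Some $R$ axes record the same subset $X$. Translate a site of $X$ to the origin and write $m=m_Xm'$, where $m_X$ is the part on $X$. On these $R$ axes, all sites of $X$ have coordinate zero and all sites of $m'$ have nonzero coordinate.

Place these axes at random, keeping fixed the other axes that $m$ uses. Neither $m_X$ nor $\omega(m)$ changes, so $\omega(m)=\omega(m_XA)$, where $A$ is the mean of $m'$. Since $m'$ is charged, $\omega(A)=0$. Lemma 3, with $\theta\lesssim D^{-R}$, gives $|\omega(m)|\le(\operatorname{Var}A)^{1/2}\lesssim\varepsilon^{4s}$. ∎

Write $\delta=\delta_0+\delta_1$ with $\delta_1=[V+V',\cdot\,]$. The map $\delta_0$ multiplies each monomial by an integer. We extend pairs bilinearly and identify pairs that differ by a simultaneous permutation of axes. This identification is compatible with $\delta_0$, $\delta_1$ and $\omega$.

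**Lemma 6.** *There is a finite expansion $(B,\delta_1A)=\sum_ic_i(B,A_i)$ in monomials $A_i$, where each $c_i$ is a fixed rational multiple of a product of powers of $u^2$, $\eta$ and $1/D$, such that*

$$w(B,A_i)+4\deg c_i\ge w(B,A)+1.$$

*The same holds when $\delta_1$ acts on $B$.*

*Proof.* Let the pair lie in the span of $r$ axes. Classify the terms of $V+V'$ that meet $A$, up to permutations of the other axes. Class sizes are integer multiples of falling factorials in $D-r$. By (9) and (10), the resulting coefficients are polynomials in $u^2$, $\eta$ and $1/D$. Split them into their individual terms.

Degree zero arises only from a bond of $V$ that runs from a site $x$ of $A$, along a new axis, to a new site $y$. There are two cases.

- The term $n_xn_y$ gives a multiple of $An_y$, which raises $w$ by one.
- A term $b_xb_y$ or $b_x^\dagger b_y^\dagger$ polarizes the new axis and leaves the hyperplane charges of all other axes unchanged. It adds $y$ to the site count and removes at most $x$. So $w$ rises by at least one.

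A coefficient of degree $d\ge1$ comes from a neutral term on at most $2d$ sites, extended along at most $d$ axes. It lowers $w$ by at most $3d\le4d-1$. ∎

**Proof of (2).** We construct an operator $\beta_y$ that nearly annihilates $\omega$. Put $\ell=w_0+8s$, and consider words in $\delta_0,\delta_1$ applied to $b_y$. The eigenvalues of $\delta_0$ occurring in words with at most $\ell$ letters $\delta_1$ lie in a finite set $\Sigma\subset\mathbb Z$, independent of $D$. Define

$$\beta_y=\prod_{a\in\Sigma\setminus\{-1\}}\Big(\frac{\delta-a}{-1-a}\Big)^{\ell+1}b_y,\qquad \beta'_y=(\delta+1)^{\ell+1}\beta_y.$$

Since $\delta_0b_y=-b_y$, the difference $b_y-\beta_y$ is a rational combination of words containing $\delta_1$. On a word with at most $\ell$ letters $\delta_1$, the operator $\prod_{a\in\Sigma}(\delta-a)$ adds at least one such letter, because $\prod_{a\in\Sigma}(\delta_0-a)$ annihilates the word. Hence $\beta'_y$ is a combination of words with more than $\ell$ letters $\delta_1$.

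Expand $\omega(\beta_y'^\dagger\beta'_y)$ by Lemma 6, starting from the pair $(b_y^\dagger,b_y)$. Every resulting term has $w\ge w_0$ or degree at least $2s$. Lemma 5 gives $\|\beta'_y\|_\omega\lesssim\varepsilon^s$. Next, (12) implies

$$\|A\|_\omega\le\|(\delta+1)A\|_\omega+O(\varepsilon^{4s}).\tag{14}$$

Applying this $\ell+1$ times gives $\|\beta_y\|_\omega\lesssim\varepsilon^s$.

Let $m\ne1$ be a neutral monomial. After taking the adjoint if necessary, write $m=Bb_y$ with $B_y\in\{1,b_y^\dagger\}$. Then $w(B,b_y)=w(m)$, and Lemma 6 gives

$$\omega(m)=\omega\big(B(b_y-\beta_y)\big)+O(\varepsilon^s)=\sum_ic_i\,\omega(m_i)+O(\varepsilon^s).\tag{15}$$

Here $w(m_i)+4\deg c_i\ge w(m)+j_i$, where $j_i\ge1$ counts the letters $\delta_1$ used.

Iterate (15), stopping each branch when its monomial is $1$ or it has used more than $\ell$ letters $\delta_1$. A branch of the second kind has $w\ge w_0$ or degree at least $2s$, and is negligible. Therefore

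$$\omega(m)=\sum_{j\le\ell}\pi_j(m)+O(\varepsilon^s),\tag{16}$$

where $\pi_j(m)$ collects the branches that reach $1$ with $j$ letters. It is a rational polynomial in $u^2$, $\eta$ and $1/D$, all of whose terms have degree at least $j/4$.

To identify it, fix the torus and let $\omega_\lambda$ be the ground state of $\sum_xn_x+\lambda(V+V')$ for small $\lambda$. Replace $\delta_1$ by $\lambda\delta_1$ above. Then (14) holds without error, and $\beta'_y=O(\lambda^{\ell+1})$. The same recursion gives

$$\omega_\lambda(m)=\sum_{j\le\ell}\lambda^j\pi_j(m)+O(\lambda^{\ell+1}).$$

So $\pi_j(m)$ is the Rayleigh-Schrödinger coefficient of order $j$.

By symmetry, $\omega(K)/N$ is a finite combination of the $\omega(m)$ with polynomial coefficients. Insert (16) into (11) and drop the terms containing $\eta=\varepsilon^s$. This proves (2). The $Z_j$ do not depend on the truncation, and only finitely many perturbative orders contribute to each degree. Hence the $a_{jk}$ do not depend on $s$. ∎

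## 5 Explicit coefficients

It remains to prove (3). We set $\eta=0$ and evaluate the perturbation series by linked clusters.

**Order $1/U$.** Only $V$ enters. A cluster of $j$ bond terms using $a$ axes contributes $O(z^{a-j})$ per site. Each flipped spin must be flipped back, so the pair terms $bb$ and $b^\dagger b^\dagger$ form closed loops. A term $n_xn_y$ contributes only if pair terms touch both its sites. Through order $z^{-2}$ this leaves five clusters:

| Cluster | Number per site, to the order needed | Energy |
|---|---|---|
| Two pair terms on one bond | $z/2$ | $-1/(2z^2)$ |
| The same, with $nn$ on that bond | $z/2$ | $-1/(2z^3)$ |
| Two adjacent doubled bonds | $z^2/2$ | $+1/(4z^4)$ |
| Four pair terms around a plaquette | $z^2/8$ | $-1/(2z^4)$ |
| Two doubled bonds joined by $nn$ | $z^3/2$ | $-1/(8z^5)$ |

The third energy is the mixed term of $1-\sqrt{1+g_1^2+g_2^2}$ at couplings $g_1=g_2=1/z$. The fourth comes from eight orderings with denominator $2\cdot4\cdot2$. The fifth is $-2/z$ times the square of the pair probability $1/(4z^2)$.

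The total is $-1/(4z)-1/(4z^2)$. By (11), $a_{00}=-1$, $a_{01}=-\frac14$ and $a_{02}=-\frac18$.

**Order $1/U^3$.** By the Hellmann-Feynman theorem, we need the expectation of $\Pi Z_4$ in the state perturbed by $V$. With $s_{xy}=\sigma_x\cdot\sigma_y$, the known fourth-order Hamiltonian [1,2] is

$$z^2\,\Pi Z_4=-4\sum_{\langle xy\rangle}(s_{xy}-1)+\sum_y\sum_{\{x,x'\}}(s_{xx'}-1)+\sum_\square\Big[1-\sum_{i<j}s_{ij}+5(s_{12}s_{34}+s_{14}s_{23}-s_{13}s_{24})\Big].$$

Here $\{x,x'\}$ runs over pairs of distinct neighbors of $y$, and plaquette sites are numbered cyclically.

The same cluster counting gives $\omega(n_x)=1/(4z)$ and, for neighbors, $\omega(b_xb_y)=\omega(b^\dagger_xb^\dagger_y)=-1/(2z)$, up to $O(z^{-2})$. All other nonconstant monomials are $O(z^{-2})$. To this order, $s_{xy}$ has mean $-1-1/z$ for neighbors and $1-1/z$ within a sublattice, and products on disjoint pairs factorize.

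There are $z(z-2)/8$ plaquettes per site, so the three sums contribute

$$\frac4z-\frac1{2z}+\frac18\Big(1-\frac2z\Big)\Big(8+\frac{36}z\Big)=1+\frac6z+O(z^{-2}).$$

Thus $a_{10}=1$ and $a_{11}=3$.

**Order $1/U^5$.** We need only the term of order $D^0$. Any coincidence of axes between terms of a cluster costs a factor $1/D$, so at this order the multisite terms form a tree. An outermost term then has a site touched otherwise only by factors $n_x$, and the cluster vanishes. Hence $a_{20}$ is the large-$D$ limit of $\langle0|Z_6|0\rangle/N$. We compute it in terms of the moments $M_n$ of the free density of states.

The hops of each spin species form closed loops, and the leading graphs use each of three axes twice. Either only one species moves, or one species hops back and forth on a bond whose axis is otherwise unused. In both cases the hops of the graph connect $|0\rangle$ to no other singly occupied state. Its contribution is therefore given by nondegenerate perturbation theory.

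If one species moves, it is free in a staggered potential $\pm U/2$. Averaging $U/2-\sqrt{U^2/4+\epsilon^2}$ over band energies $\epsilon$ gives, for the two species together,

$$-M_2u+M_4u^3-2M_6u^5.\tag{17}$$

For the mixed terms, measure energy in units of $U$. Let a down electron hop from an odd site $y$ to an even site $x$. This costs energy $1$, and lowers by $1$ the energy of an up hole at $x$ and of an up electron at $y$. The up electrons on the two sides of the bond move independently. By particle-hole symmetry, the bond contributes $-(t/U)^2I$, where

$$I=\int_0^\infty e^{-\tau}\gamma(\tau)^2\,d\tau,\qquad \gamma(\tau)=\langle\Omega|e^{-\tau(H_\uparrow-E_\uparrow-X)}|\Omega\rangle.$$

Here $H_\uparrow$ is the free up-spin Hamiltonian on the side of $x$, with ground state $\Omega$ and energy $E_\uparrow$. The operator $X$ projects on a hole at $x$.

Tridiagonalizing the hopping from $x$ gives a chain with alternating potential. Its first two links satisfy $v_1^2=M_2u^2$ and $v_1^2v_2^2=(M_4-M_2^2)u^4$. Through fourth order only its first three sites matter. They hold one vacancy, with site energies $1,0,1$, so $X$ has rank one.

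Let $G(\zeta)$ be the element of $(\zeta+H_\uparrow-E_\uparrow)^{-1}$ with the vacancy at $x$. The resolvent identity gives

$$\hat\gamma(\zeta)=\int_0^\infty e^{-\zeta\tau}\gamma(\tau)\,d\tau=\frac1\zeta+\frac{\langle\Omega|X|\Omega\rangle}{\zeta^2\,(1-G(\zeta))}.$$

To the order needed, $\langle\Omega|X|\Omega\rangle=v_1^2(1-3v_1^2-3v_2^2)$ and $G(1)=1/(2+v_2^2)$. Hence

$$\hat\gamma(1)=1+2v_1^2-6v_1^4-7v_1^2v_2^2.$$

At lowest order $G(\zeta)=1/(\zeta+1)$, so $\gamma-1=v_1^2(\tau+\tau^2/2)$. Using $\gamma^2=2\gamma-1+(\gamma-1)^2$ and $\int_0^\infty e^{-\tau}(\tau+\tau^2/2)^2d\tau=14$, we find

$$I=1+4v_1^2+2v_1^4-14v_1^2v_2^2+O(u^6).$$

Summing over bonds and restoring units gives $-\frac12M_2uI$ per site. Its first term is already included in (17). Its sixth-order term must be doubled, because the two species can exchange roles. Adding (17), the series at order $D^0$ is

$$-M_2u-(2M_2^2-M_4)u^3-(16M_2^3-14M_2M_4+2M_6)u^5+\cdots.\tag{18}$$

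The limiting moments are $M_2=1$, $M_4=3$ and $M_6=15$. Thus $a_{20}=-4$, which completes the proof of the theorem. Equation (18) also confirms $a_{10}=1$ independently.

**Comparison.** The SBMF series of [4] has the form (18) with $15M_2^3$ in place of $16M_2^3$. The coefficients compare as follows, with the first two rows taken from [4].

| | $a_{00}$ | $a_{01}$ | $a_{02}$ | $a_{10}$ | $a_{11}$ | $a_{20}$ |
|---|---|---|---|---|---|---|
| HFA | $-1$ | $0$ | $0$ | $2$ | $-3/2$ | $-16$ |
| SBMF | $-1$ | $0$ | $0$ | $1$ | $-3/2$ | $-3$ |
| Exact | $-1$ | $-1/4$ | $-1/8$ | $1$ | $3$ | $-4$ |

The values $a_{0k}$ and $a_{1k}$ are also accessible to the formal methods of [1,6]. The theorem shows that these methods give the true asymptotics. At $D=3$, the first two terms of (3) are $-6.58\,t^2/U+72\,t^4/U^3$. Takahashi's spin-wave estimate, as quoted in [4], is $-6.58\,t^2/U+65.6\,t^4/U^3$.

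## 6 Discussion and conclusions

Three further expansions follow.

First, $e$ is concave in $U$, and the zero-field double occupancy lies between its difference quotients. Steps $\pm U\varepsilon^{s/2}$ in (2) determine it up to $O(u^2\varepsilon^{s/2})$. Since $s$ is arbitrary, the series may be differentiated term by term:

$$\frac{\langle N_c\rangle}N=u^2\Big[1+\frac1{4D}+\frac1{8D^2}-3\Big(1+\frac3D\Big)u^2+20u^4+O(\varepsilon^6)\Big].$$

Second, Lemma 2 and (16) apply to the Taylor polynomial of $e^{-S}\sigma_0^3e^S$. They give the staggered magnetization in the field $h=u\varepsilon^s$ up to $O(\varepsilon^s)$. Each flipped spin and each virtual hop lowers $\mathcal M$ by $2$, and their leading densities are $1/(4z)$ and $u^2$. So for $s\ge4$,

$$\langle\mathcal M\rangle/N=1-\frac1{4D}-2u^2+O(\varepsilon^4).$$

Third, let $U\to\infty$ in (2) at fixed $D$ and $L$. This shows that the spin-$\frac12$ Heisenberg antiferromagnet $\sum_{\langle xy\rangle}\mathbf S_x\cdot\mathbf S_y$ has ground-state energy per site $-\frac z8(1+z^{-1}+z^{-2}+\cdots)$, asymptotically to all orders.

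These series are asymptotic, and we make no claim of convergence. The constants $C_s$ have not been estimated, so the theorem gives no numerical error bar in two or three dimensions. The magnetization result requires a field that is a fixed, though arbitrary, power of $\varepsilon$, and does not establish spontaneous order. The energy and double occupancy results hold at zero field.

## Appendix: proof of Lemma 1

*Norm.* Color the axes $r+1,\dots,D$ independently and uniformly with $q$ colors, as in color coding [13]. A given injection sends every free axis $j$ to an axis of color $j$ with probability $q^{-q}$. So (5) is $q^q$ times the mean of sums in which the free axes have disjoint ranges, and it suffices to bound these.

Fix the images of the heavy axes, in at most $D^{q_2}$ ways. Sum over the light axes, beginning with the smallest sets $F_j$. Sums belonging to disjoint sets factorize up to sign.

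At the stage belonging to $j$, let $A_\nu$ be the operator on $F_j$ with $\iota(j)=\nu$, with all inner sums already performed. It is odd. Every site of its support has nonzero coordinate on axis $\nu$, and zero coordinate on all other axes in the range of $j$. The $A_\nu$ therefore have disjoint supports, and

$$\Big\|\sum_\nu A_\nu\Big\|^2\le\Big\|\sum_{\nu,\nu'}\{A_\nu^\dagger,A_{\nu'}\}\Big\|=\Big\|\sum_\nu\{A_\nu^\dagger,A_\nu\}\Big\|\le2D\max_\nu\|A_\nu\|^2.$$

Each light axis thus costs at most $\sqrt{2D}$. The norm of (5) is at most $q^q2^{q_1/2}$.

*Products.* Split a product of two diagrams according to which free axes receive the same image, and take the multiset union of the bonds. Conditions 1–3 are preserved. Each identified pair becomes one heavy axis, and the two original normalizations supply a factor at most $D^{-1}$ for it.

*Commutators.* The operators $N_c$ and $\mathcal M$ multiply a diagram by a constant. In a commutator with $T_g$, only bonds touching $m$ contribute. Add such a bond to $\Gamma$. The hopping changes the fermion parity at both its ends, so conditions 1–3 are preserved.

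The bond carries a factor $t=(2D)^{-1/2}$. If it has a new direction, this factor normalizes a new light axis. If it repeats a light direction, the factor supplies the extra $D^{-1/2}$ needed for a heavy axis. Otherwise it is simply a bounded coefficient. ∎

## References

1. M. Takahashi, J. Phys. C **10**, 1289 (1977).
2. A. H. MacDonald, S. M. Girvin and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).
3. W. Metzner and D. Vollhardt, Phys. Rev. Lett. **62**, 324 (1989).
4. P. J. H. Denteneer, *Strong-coupling expansion for the Hubbard model in arbitrary dimension using slave bosons*, arXiv:cond-mat/9601065.
5. G. Kotliar and A. E. Ruckenstein, Phys. Rev. Lett. **57**, 1362 (1986).
6. E. W. Carlson, S. A. Kivelson, Z. Nussinov and V. J. Emery, *Doped antiferromagnets in high dimension*, arXiv:cond-mat/9709112.
7. E. Kalinowski and W. Gluza, *Evaluation of high order terms for the Hubbard model in the strong-coupling limit*, arXiv:1106.4938.
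8. N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **96**, 545 (1999).
9. T. Miyao, *Hubbard–Heisenberg thermodynamic comparison at half filling in a fixed staggered field*, arXiv:2605.30663.
10. A. Mishra and A. Senthilkumar, *Néel order at strong coupling in the half-filled Hubbard model*, arXiv:2612.23527.
11. S. Farhat, D. Périce and S. Petrat, *Ground state energy of the Bose–Hubbard model with large coordination number with a polaron-type quantum de Finetti theorem*, arXiv:2603.29562.
12. C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, *Lee-Yang theorem for fermions*, arXiv:2609.23942.
13. N. Alon, R. Yuster and U. Zwick, J. ACM **42**, 844 (1995).
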